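# Carries and the t-adic Littlewood conjecture for generalised Thue–Morse functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badziahin proved that $t^{-1}\prod_{b\ge0}(1+ut^{-2^b})$ violates the $t$-adic Littlewood conjecture, with constant $1/2$, for every rational $u\ne0,\pm1$. For $u=-1$ he showed that the series is badly approximable with constant $1/2$ but satisfies the conjecture. We give a short, self-contained proof of the whole theorem. The main observation is that, after rescaling rows and columns, each shifted Hankel matrix of the series reduces modulo a prime to a block of Sierpiński's triangle. The argument also covers products in which $u$ varies from factor to factor.

## 1. Introduction

Let $K$ be a field. For nonzero $\alpha\in K((t^{-1}))$ put $|\alpha|=2^{\deg\alpha}$, and put $|0|=0$. Let $\|\alpha\|=\min_{P\in K[t]}|\alpha-P|$. For $\delta>0$ define

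$$
\mathbf{Elc}_\delta=\Big\{\alpha:\inf_{q\ne0,\ n\ge0}|q|\,\|qt^n\alpha\|\ge\delta\Big\},\qquad
\mathbf{Bad}_\delta=\Big\{\alpha:\liminf_{|q|\to\infty}|q|\,\|q\alpha\|\ge\delta\Big\},
$$

where $q$ runs over $K[t]$. The union $\mathbf{Elc}=\bigcup_{\delta>0}\mathbf{Elc}_\delta$ is the set of exceptions to the $t$-adic Littlewood conjecture of de Mathan and Teulié [MT].

Let $s(m)$ be the number of ones in the binary expansion of $m$. The *generalised Thue–Morse function* is

$$
g_u(t)=t^{-1}\prod_{b\ge0}\big(1+ut^{-2^b}\big)=\sum_{m\ge0}u^{s(m)}t^{-m-1}.
$$

It satisfies $g_u(t)=(t+u)g_u(t^2)$. The series $g_0=1/t$ and $g_1=1/(t-1)$ are rational, so they are not in $\mathbf{Elc}$.

**Theorem 1** (Badziahin [B2, Theorem 2]). *Let $K=\mathbb Q$.*

- *(a) If $u\in\mathbb Q\setminus\{0,\pm1\}$, then $g_u\in\mathbf{Elc}_{1/2}$.*
- *(b) $g_{-1}\in\mathbf{Bad}_{1/2}$.*
- *(c) $g_{-1}\notin\mathbf{Elc}$.*

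### Previous work

The only earlier proof of (a) that I know is the original one [B2]. It shows that the shifted Hankel determinants of $g_u$ are polynomials in $u$ whose extreme coefficients are $\pm1$. It uses:

- the continued fraction of $g_u$, computed in [B1];
- recurrences linking the continued fractions of $t^ng_u$ and $t^{2n}g_u$;
- formulas for partial quotients in terms of Hankel determinants;
- factorisations involving a second family of determinants;
- a double induction that tracks the degrees in both families.

Part (b) follows from the theorem of Allouche, Peyrière, Wen and Wen [APWW] that the Hankel determinants of the $\pm1$ Thue–Morse sequence are nonzero. Their proof uses sixteen recurrences. Bugeaud and Han [BH] gave a combinatorial proof, and Han [H] gave a short proof using congruences and Jacobi continued fractions. General criteria appear in [GHW] and [AHN]. In [B2], part (c) is deduced from one vanishing determinant and a proposition on convergents of Mahler functions.

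Other series are now known to violate the conjecture in characteristic $3$ [ANL], and indeed in every odd characteristic [LS]. Those results do not concern $g_u$.

### What is new

The main contribution is the proof of (a) in Section 2. A rescaling turns the Hankel matrix into a matrix that counts binary carries, and reduction modulo a prime leaves only the carry-free entries. This replaces all five ingredients listed above. From [B2] we keep the idea of exchanging $u$ and $1/u$ by complementing digits.

The invertibility of the carry-free matrix (Lemma 2) is known. It is due to Bacher and Chapman [BC] for $n=0$, and to Mereb [M, Corollary 1] in general, following an assertion of Levin. We include a short proof.

Section 3 proves (b) and (c) directly. The proof of (b) condenses known ideas, which are credited there. No outside result, and no continued fraction, is used anywhere in the proof of Theorem 1.

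Section 4 recovers the degree formula and the finite-field theorem of [B2]. It also proves an extension of (a), Theorem 3, which appears to be new.

### The linear system

Let $\alpha=\sum_{m\ge0}a_mt^{-m-1}$, and let $q=\sum_{i<k}q_it^i$ have degree $k-1$. For $n,j\ge0$,

$$
\text{the coefficient of }t^{-j-1}\text{ in }qt^n\alpha\text{ is }\sum_{i<k}q_ia_{n+i+j}.\tag{1}
$$

Since $|q|=2^{k-1}$, it follows that

$$
|q|\,\|qt^n\alpha\|<\tfrac12\iff\sum_{i<k}q_ia_{n+i+j}=0\quad\text{for }0\le j<k.\tag{2}
$$

## 2. Proof of part (a)

For integers $i,x\ge0$, put $\chi(i,x)=1$ if the binary expansions of $i$ and $x$ have no $1$ in a common position, and $\chi(i,x)=0$ otherwise. Thus $\chi(i,x)=1$ exactly when the binary addition $i+x$ has no carry.

**Lemma 2.** *For all $n\ge0$ and $k\ge1$, the matrix $\big(\chi(i,n+j)\big)_{0\le i,j<k}$ is invertible over every field.*

*Proof.* We show by induction on $k$ that if $f(x)=\sum_{i<k}\lambda_i\chi(i,x)$ vanishes at $k$ consecutive nonnegative integers, then all $\lambda_i$ are zero. For $k=1$ this holds because $\chi(0,x)=1$.

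For $k\ge2$ put

$$
f_0(y)=\sum_{i<\lceil k/2\rceil}\lambda_{2i}\,\chi(i,y),\qquad
f_1(y)=\sum_{i<\lfloor k/2\rfloor}\lambda_{2i+1}\,\chi(i,y).
$$

Separating the last binary digit gives

$$
f(2y+1)=f_0(y),\qquad f(2y)=f_0(y)+f_1(y).
$$

Among $k$ consecutive integers, one parity occurs $\lceil k/2\rceil$ times and the other $\lfloor k/2\rfloor$ times. So one of $f_0$ and $f_0+f_1$ vanishes at $\lceil k/2\rceil$ consecutive integers, and by induction all its coefficients are zero. The other then equals $\pm f_1$, and it vanishes at $\lfloor k/2\rfloor$ consecutive integers. By induction the coefficients of $f_1$ are zero, and hence so are those of $f_0$. ∎

*Proof of Theorem 1(a).* By (2), it suffices to show that

$$
A_u(n,k)=\big(u^{s(n+i+j)}\big)_{0\le i,j<k}
$$

is invertible for all $n\ge0$ and $k\ge1$.

*Case 1: some prime $p$ divides the denominator of $u$.* Put $v=1/u$. Then $v$ is $p$-integral and $v\equiv0\pmod p$. Each carry in a binary addition replaces two ones by a single one, so the number of carries in the addition $i+x$ is

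$$
c(i,x)=s(i)+s(x)-s(i+x).
$$

Divide row $i$ of $A_u(n,k)$ by $u^{s(i)}$, and column $j$ by $u^{s(n+j)}$. The result is the matrix

$$
\big(v^{\,c(i,\,n+j)}\big)_{0\le i,j<k}.\tag{3}
$$

Its entries are $p$-integral, and its reduction modulo $p$ is $\big(\chi(i,n+j)\big)$. By Lemma 2 its determinant is nonzero modulo $p$. Hence $A_u(n,k)$ is invertible.

*Case 2: $u$ is an integer.* Since $u\ne0,\pm1$, Case 1 applies to $1/u$. Choose $L$ so that $n'=2^L-n-2k+1\ge0$. Complementing digits gives $s(2^L-1-m)=L-s(m)$ for $0\le m<2^L$. Therefore reversing the order of the rows and of the columns turns $A_u(n,k)$ into $u^LA_{1/u}(n',k)$, which is invertible. ∎

*Example.* For $n=1$ and $k=3$, the two steps of Case 1 are

$$
\begin{pmatrix}u&u&u^2\\u&u^2&u\\u^2&u&u^2\end{pmatrix}
\ \xrightarrow{\ \text{rescale}\ }\
\begin{pmatrix}1&1&1\\v&1&v^2\\1&v&v\end{pmatrix}
\ \xrightarrow{\ \bmod p\ }\
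\begin{pmatrix}1&1&1\\0&1&0\\1&0&0\end{pmatrix}.
$$

## 3. Proof of parts (b) and (c)

For (b) we pass to characteristic $2$, as the earlier proofs do. The link between quadratic relations over $\mathbb F_2$ and badly approximable series goes back to Baum and Sweet [BS]; see also [AHN]. Here Liouville's classical norm argument is enough.

*Proof of Theorem 1(b).* In $\mathbb F_2((t^{-1}))$ put

$$
T=\sum_{m\ge0}s(m)t^{-m-1},\qquad D=(t+1)T.
$$

The relations $s(2m)=s(m)$ and $s(2m+1)=s(m)+1$ give $T=(t+1)T^2+(t+1)^{-2}$. Equivalently,

$$
D^2+D=\frac1{t+1}.\tag{4}
$$

In particular $D\notin\mathbb F_2(t)$, since for a rational function $D$ every pole of $D^2+D$ has even order.

We show that $|q|\,\|qg_{-1}\|\ge\frac12$ for every nonzero $q\in\mathbb Q[t]$. Suppose this fails for some $q$ of degree $k-1$. Scale $q$ to have coprime integer coefficients, and put $b_j=\sum_iq_i\,s(i+j)$. Since $(-1)^r\equiv1+2r\pmod4$ for every integer $r$, the equations in (2) give

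$$
q(1)+2b_j\equiv0\pmod4\qquad(0\le j<k).
$$

So $q(1)$ is even, and $b_0,\dots,b_{k-1}$ all have the same parity.

Let $Q\in\mathbb F_2[t]$ be the reduction of $q$. It is nonzero and divisible by $t+1$, and $|Q|\le2^{k-1}$. By (1), the coefficient of $t^{-j-1}$ in $QD=QT+QtT$ is $b_j+b_{j+1}$ modulo $2$. This vanishes for $0\le j\le k-2$. Hence $QD=P+E$ with $P\in\mathbb F_2[t]$ and $|E|\le2^{-k}$. By (4),

$$
E(E+Q)=\frac{Q^2}{t+1}+P^2+PQ.
$$

The right side is a polynomial, and the left side has absolute value at most $2^{-k}\cdot2^{k-1}<1$. So both sides are zero. Then $E=0$ or $E=Q$, and $D=(P+E)/Q$ is rational. This is a contradiction. ∎

We prove (c) in a more general form, which is no longer: *over any field, if $u$ is a root of unity, then $g_u\notin\mathbf{Elc}$.*

*Proof of Theorem 1(c).* Let $u^e=1$ with $e\ge1$. Write $a_x=u^{s(x)}$ and put $m=2^e-2$. The integers $m,m+1,m+2$ have digit sums $e-1,e,1$. Therefore

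$$
a_{m+1}=ua_m,\qquad a_{m+2}=ua_{m+1}.
$$

Let $N$ be a power of $2$. Since $a_{yN+z}=a_ya_z$ for $0\le z<N$, we get $a_{mN+N+j}=ua_{mN+j}$ for $0\le j<2N$. By (1), the polynomial $q=t^N-u$ satisfies

$$
|q|\,\|qt^{mN}g_u\|\le2^N\cdot2^{-2N-1}.
$$

This tends to $0$ as $N\to\infty$. ∎

The proof of Theorem 1 is complete.

## 4. Complements

**Finite fields.** Every nonzero element of a finite field is a root of unity. So the proof of (c) also gives [B2, Theorem 3]: over a finite field, no $g_u$ lies in $\mathbf{Elc}$.

**The determinants as polynomials.** The integer $\det\big(\chi(i,n+j)\big)$ is nonzero modulo every prime by Lemma 2, so it equals $\pm1$. Now let $u$ be an indeterminate. The determinant of (3) is a polynomial in $v=1/u$ with constant term $\pm1$. Hence $\det A_u(n,k)\in\mathbb Z[u]$ has leading coefficient $\pm1$ and degree

$$
\sum_{i<k}\big(s(i)+s(n+i)\big).
$$

The reversal in Case 2 gives $\det A_u(n,k)=u^{Lk}\det A_{1/u}(n',k)$, so the lowest nonzero coefficient is also $\pm1$. This recovers the degree formula and the "doubly monic" property proved in [B2, Section 7].

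**Varying parameters.** The proof of (a) did not use the functional equation of $g_u$, and it extends to products that need not satisfy one.

**Theorem 3.** *Let $K$ be a field with a non-archimedean absolute value $|\cdot|_K$, and let $u_0,u_1,\ldots\in K^\times$. Suppose that either $|u_{b+1}|_K<|u_b|_K^2$ for all $b$, or $|u_{b+1}|_K>|u_b|_K^2$ for all $b$. Then*

$$
t^{-1}\prod_{b\ge0}\big(1+u_bt^{-2^b}\big)\in\mathbf{Elc}_{1/2}.
$$

*Proof.* The coefficient of $t^{-m-1}$ is $a_m=\prod_bu_b^{m_b}$, where the $m_b$ are the binary digits of $m$. By (2), it suffices to show that every matrix $(a_{n+i+j})_{0\le i,j<k}$ is invertible.

A carry out of position $b$ replaces two factors $u_b$ by one factor $u_{b+1}$. So

$$
\frac{a_{i+x}}{a_ia_x}=\prod_{b\in C(i,x)}\frac{u_{b+1}}{u_b^2},
$$

where $C(i,x)$ is the set of positions that produce a carry in the addition $i+x$.

Under the first hypothesis, the matrix $\big(a_{n+i+j}/(a_ia_{n+j})\big)$ therefore has entries in the valuation ring of $K$. It reduces to $\big(\chi(i,n+j)\big)$ over the residue field, so it is invertible by Lemma 2.

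Under the second hypothesis, the sequence $(1/u_b)$ satisfies the first. We have $a_{2^L-1-m}=u_0\cdots u_{L-1}/a_m$ for $0\le m<2^L$. Reversing rows and columns as in Case 2 thus turns $(a_{n+i+j})$ into a nonzero multiple of $(1/a_{n'+i+j})$, which we have just shown to be invertible. ∎

For example, take $K=\mathbb Q$ with the $2$-adic absolute value. Then $t^{-1}\prod_{b\ge0}(1\pm2t^{-2^b})$ lies in $\mathbf{Elc}_{1/2}$ for each of the uncountably many choices of signs.

## References

[AHN] J.-P. Allouche, G.-N. Han and H. Niederreiter, *Perfect linear complexity profile and Apwenian sequences*, arXiv:2008.12160.

[ANL] F. Adiceam, E. Nesharim and F. Lunnon, *On the t-adic Littlewood conjecture*, Duke Math. J. 170 (2021), 2371–2419.

[APWW] J.-P. Allouche, J. Peyrière, Z.-X. Wen and Z.-Y. Wen, *Hankel determinants of the Thue–Morse sequence*, Ann. Inst. Fourier 48 (1998), 1–27.

[B1] D. Badziahin, *Continued fractions of certain Mahler functions*, Acta Arith. 188 (2019), 53–81.

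[B2] D. Badziahin, *On t-adic Littlewood conjecture for generalised Thue–Morse functions*, arXiv:2001.01422.

[BC] R. Bacher and R. Chapman, *Symmetric Pascal matrices modulo p*, European J. Combin. 25 (2004), 459–473.

[BH] Y. Bugeaud and G.-N. Han, *A combinatorial proof of the non-vanishing of Hankel determinants of the Thue–Morse sequence*, Electron. J. Combin. 21(3) (2014), P3.26.

[BS] L. E. Baum and M. M. Sweet, *Badly approximable power series in characteristic 2*, Ann. of Math. 105 (1977), 573–580.

[GHW] Y. Guo, G.-N. Han and W. Wu, *Criteria for apwenian sequences*, arXiv:2001.10246.

[H] G.-N. Han, *Hankel determinant calculus for the Thue–Morse and related sequences*, J. Number Theory 147 (2015), 374–395.

[LS] L. Lai and J. Sprang, *On the P(t)-adic Littlewood conjecture in odd characteristics*, arXiv:2606.00633.

[M] M. Mereb, *Determinants of matrices related to the Pascal triangle*, arXiv:2210.12913.

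[MT] B. de Mathan and O. Teulié, *Problèmes diophantiens simultanés*, Monatsh. Math. 143 (2004), 229–245.
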